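# Universal correlations at a soft edge of infinite order in invariant random-matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the eigenvalue correlations of unitary-invariant ensembles at a soft edge of infinite multicritical order. They are governed by a single hypergeometric kernel, and the rescaled largest eigenvalue has the distribution function $x^{5/144}$ on $[0,1]$. The law is proved for potentials whose order grows with the matrix size and for fixed smooth potentials with a rapidly vanishing density. It is also the large-order limit of the Painlevé I hierarchy kernels and of the higher-order Tracy–Widom distributions. The derivation rests on a uniform bound for the angle between two Hardy subspaces determined by the equilibrium density.

---

Invariant ensembles of random matrices have served since Wigner and Dyson as models of complex spectra, and later as models of two-dimensional gravity [1]. Their usefulness comes from the fact that local eigenvalue statistics retain very little of the confinement potential. A basic problem is to list the local laws that can occur.

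We consider $N\times N$ Hermitian matrices with probability density
$$
P[\mathbf H]=\mathcal Z_N^{-1}\exp\{-\operatorname{Tr}V_N(\mathbf H)\}. \tag{1}
$$
The correlation functions of the eigenvalues are determinants of the orthogonal-polynomial kernel $K_N$. The equilibrium (Dyson) density $\nu_N$, of total mass $N$, and the excess potential $W_N$ are characterized by
$$
V_N(\varepsilon)=2\int\log|\varepsilon-t|\,\nu_N(t)\,dt+W_N(\varepsilon)+\text{const},\qquad W_N\ge0,\qquad W_N=0\ \text{on}\ \operatorname{supp}\nu_N. \tag{2}
$$
For $V_N=NV$ with $V$ real analytic, the following limits are known.

- *In the bulk*, where the density is positive, $K_N$ tends to the sine kernel [2].

- *At a regular soft edge*, where the density vanishes as a square root, one finds the Airy kernel and the Tracy–Widom distribution [2,3].

- *At a multicritical soft edge*, the density vanishes with exponent $m+\frac12$, where $m=2k$ [4]. Kanzieper and Freilikher [5] argued that the correlations depend on $m$ alone, and proposed a kernel made of Bessel functions. For $m\ge2$, Riemann–Hilbert analysis gives instead a kernel $K^{(k)}$ built from the Painlevé I hierarchy. This was proved by Claeys and Vanlessen for $k=1$ [6], and by Dai, Du and Lu for every fixed $k$ [7]. Claeys, Its and Krasovsky expressed the higher-order Tracy–Widom distributions $\mathcal F_k(s)=\det(1-K^{(k)})_{L^2(s,\infty)}$ through the Painlevé II hierarchy [8]. Their numerical values and tail constants are studied in Ref. [9].

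All these results keep the order fixed and finite. To our knowledge, the behavior of $K^{(k)}$ and $\mathcal F_k$ as $k\to\infty$ has not been determined. Nor has the edge law when the order grows with $N$, or when the density vanishes faster than every power.

We show that these three questions have one answer, and that it is explicit. Put
$$
\theta=\frac5{144},\qquad \Phi(x)=(x-1)\,x^{-1/6}\,{}_2F_1\!\left(\tfrac7{12},\tfrac{13}{12};2;1-x\right),
$$
$$
K_\infty(x,y)=\theta\,\frac{\Phi(x)\,y\Phi'(y)-x\Phi'(x)\,\Phi(y)}{x-y},\qquad 0<x,y<1. \tag{3}
$$

We assume no analyticity. The only global hypothesis is the following.

**(H)** The support of $\nu_N$ is a bounded interval. In its interior $\nu_N=g_Ne^{r_N}$, where $g_N$ is positive and log-concave, $r_N$ is absolutely continuous, and $\sup|r_N|+\int|r_N'|\le\Lambda$ with $\Lambda$ independent of $N$.

This condition is invariant under affine changes of variable. After such a change, $\nu_N$, $W_N$ and $K_N$ denote the transformed quantities. Limits may be taken along any subsequence of sizes $N$.

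**Theorem 1.** *Assume (H). Suppose that, in an increasing affine variable $x$ that may depend on $N$:*

*(i) $\nu_N(x)\to\infty$ for $x<0$, and $\int_x^\infty\nu_N\to0$ for $x>0$;*

*(ii) $W_N\to0$ locally uniformly on $(0,1)$, and $\int_1^\infty e^{-W_N(x)}\,dx/x\to0$.*

*Then $K_N\to K_\infty$ locally uniformly on $(0,1)^2$, and the largest eigenvalue satisfies*
$$
\operatorname{Prob}(x_{\max}\le x)\longrightarrow x^{5/144},\qquad 0\le x\le1. \tag{4}
$$

The conditions describe a *flat zone* $0<x<1$, in which both the density and the excess potential are negligible. An edge of infinite order produces such a zone, as the next three statements show. In the first two we assume (H) and place the right endpoint of the support at $\varepsilon=1$.

**Corollary 1 (growing order).** *Let $m=m_N\to\infty$ and $\eta=m+\frac32$. Write $\nu_N=R_N(\varepsilon)(1-\varepsilon)^{m+1/2}$ for $\varepsilon<1$ and $W_N'=2\pi R_N(\varepsilon)(\varepsilon-1)^{m+1/2}$ for $\varepsilon>1$. Put $\delta_N=R_N(1)^{-1/\eta}$. Suppose that $[R_N(1+\delta_Ns)/R_N(1)]^{1/m}\to1$ locally uniformly in $s\in\mathbb R$, and that $R_N\ge cR_N(1)$ on $[1,\infty)$ for a fixed $c>0$. Then Theorem 1 applies with $\varepsilon=1+\delta_N(2x-1)$.*

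This covers the polynomial potentials with $\nu_N\propto(1-\varepsilon^2)^{m+1/2}$ whenever $m\to\infty$ and $m=o(\log N)$. Faster growth of $m$ is settled in part D.

**Corollary 2 (a fixed potential).** *Let $\nu_N=N\rho$, $W_N=Nw$, and $\mu(u)=\int_{1-u}^1\rho$. Let $w$ be continuous and nondecreasing on $[1,\infty)$, with $w>0$ on $(1,\infty)$ and $\liminf_{\varepsilon\to\infty}w/\log\varepsilon>0$. Suppose that for every $\lambda>1$,*
$$
\frac{\mu(\lambda u)}{\mu(u)}\to\infty,\qquad \frac{w(1+\lambda u)}{w(1+u)}\to\infty\qquad(u\downarrow0).
$$
*Choose $a_N,b_N>0$ with $N\mu(a_N)=Nw(1+b_N)=1$. Then Theorem 1 applies with $\varepsilon=1-a_N+(a_N+b_N)x$.*

For example, take $\rho\propto e^{-1/(1-\varepsilon^2)}$ on $(-1,1)$ and $w=\varepsilon^2e^{-1/(\varepsilon^2-1)}$ outside. The potential is $C^\infty$ and $a_N\sim b_N\sim1/(2\log N)$, so the largest eigenvalue fluctuates on the scale $1/\log N$.

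**Corollary 3 (the Painlevé hierarchy).** *Normalize $K^{(k)}$ and $\mathcal F_k$ as in Ref. [8], with all deformation parameters zero. As $k\to\infty$,*
$$
K^{(k)}(s,s')\to\tfrac12K_\infty\!\left(\tfrac{1+s}2,\tfrac{1+s'}2\right),\qquad \mathcal F_k(s)\to\left(\frac{1+s}2\right)^{5/144}. \tag{5}
$$
*The first limit holds locally uniformly on $(-1,1)^2$, and the second for $-1\le s\le1$.*

Equations (3)–(5) are our main results. The closest earlier work known to us concerns the plane, where outliers of a Coulomb gas in an uncharged region converge to the Bergman process [10]. That proof also compares spaces of weighted polynomials with a limiting space of analytic functions. Our limiting space is a Hardy space, as in Szegő–Widom theory [11], with extra mass on the flat zone. We also borrow the Toeplitz-kernel viewpoint [12], the Helson–Szegő angle criterion [13], and the discretization of logarithmic potentials [14].

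**A.** We begin with estimates that hold for every $N$ and on the whole real axis. In this part the index $N$ is mostly dropped, and $C,c>0$ depend only on $\Lambda$. Let $H_\pm\subset L^2(\mathbb R)$ be the Hardy spaces of the upper and lower half-planes, $P_\pm$ the projections onto them, and $\|\cdot\|$ the $L^2(\mathbb R)$ norm. Put
$$
n(x)=\int_x^\infty\nu,\qquad U=e^{-i\pi n},\qquad E(z)=\exp\int\log(z-t)\,\nu(t)\,dt,
$$
with the principal logarithm. The function $E$ is analytic off the support and behaves as $z^N$ at infinity. Since $\nu$ is bounded, $E$ is continuous and zero-free in each closed half-plane. Its boundary values are $|E|e^{\pm i\pi n}$.

Consider the space
$$
\mathcal B_N=\{p/|E|:\ \deg p<N\},\qquad \langle h,h'\rangle_N=\int h\,\overline{h'}\,e^{-W}dx,
$$
and let $k_N$ be its reproducing kernel. By Eq. (2),
$$
K_N(x,y)=e^{-W(x)/2}\,k_N(x,y)\,e^{-W(y)/2}. \tag{6}
$$

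The space has a description involving only the phase $U$:
$$
\mathcal B_N=\{h\in L^2:\ Uh\in H_+,\ \bar Uh\in H_-\}. \tag{7}
$$
Indeed, if $h=p/|E|$, then $Uh$ and $\bar Uh$ are the two boundary values of $p/E$, which is bounded and $O(1/z)$. Conversely, let $f_+=Uh\in H_+$ and $f_-=\bar Uh\in H_-$. The functions $Ef_\pm$ have the common boundary value $|E|h$, so by Morera's theorem they form an entire function $p$. It is $O((1+|z|)^N|\operatorname{Im}z|^{-1/2})$, and averaging over unit discs removes the last factor. Hence $p$ is a polynomial, and $h\in L^2$ forces $\deg p<N$.

For $h\in\mathcal B_N$ and real $x$ off the support, Cauchy's formula for $p/E$ reads
$$
U(x)h(x)=-\frac1\pi\int_{\operatorname{supp}\nu}\frac{\sin\pi n(t)\;h(t)}{t-x}\,dt. \tag{8}
$$
The Hilbert transform is an isometry, and $W=0$ on the support. Therefore
$$
\|h\|_N^2\le\|h\|^2\le2\|h\|_N^2,\qquad h\in\mathcal B_N. \tag{9}
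$$

The central estimate says that a function which nearly satisfies both conditions in Eq. (7) is near $\mathcal B_N$.

**Lemma 1.** *For every $h\in L^2$,*
$$
\operatorname{dist}(h,\mathcal B_N)^2\le C\left(\|P_-Uh\|^2+\|P_+\bar Uh\|^2\right). \tag{10}
$$

*Proof.* We first construct a polynomial comparable to $|E|^2$. Divide the support into intervals $\Delta_1,\dots,\Delta_N$ of mass one. Let $\xi_j$ be the center of mass of $\Delta_j$, and let $1/\ell_j=\sup_{\Delta_j}\nu$.

Suppose $g$ attains its supremum $g_0$ over $\overline{\Delta_j}$ at $t_0$, and write $g(t)=g_0e^{-u}$ for $t\in\Delta_j$. Log-concavity gives
$$
e^\Lambda\ge\int_{\Delta_j}g\ge g_0|t-t_0|\,\frac{1-e^{-u}}u\ge\frac{g_0|t-t_0|}{1+u}.
$$
So $\nu$ decays exponentially away from $t_0$ on the scale $\ell_j$. In particular $|\xi_j-t_0|\le C\ell_j$, and
$$
\nu(t)\le C\ell_j^{-1}e^{-c|t-\xi_j|/\ell_j},\qquad t\in\Delta_j. \tag{11}
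$$
It follows that for all real $x$,
$$
\left|\int_{\Delta_j}\log|x-t|\,\nu(t)\,dt-\tfrac12\log\left[(x-\xi_j)^2+\ell_j^2\right]\right|\le\frac{C\ell_j^2}{\ell_j^2+(x-\xi_j)^2}. \tag{12}
$$
To check this, rescale so that $\xi_j=0$ and $\ell_j=1$. For $|x|\le2$ both terms are bounded. For $|x|>2$ the vanishing mean lets us integrate $\log|1-t/x|+t/x$. This is $O(t^2/x^2)$ for $|t|<|x|/2$, and by Eq. (11) the remaining $t$ contribute an exponentially small amount.

On $\Delta_j$ we have $\nu\le1/\ell_j$, and at least half of the mass lies within $C\ell_j$ of $\xi_j$. The right side of Eq. (12) is therefore at most $C\int_{\Delta_j}\nu\,dt/[1+\nu^2(x-t)^2]$. Its sum over $j$ is at most
$$
C\int\frac{g(t)\,dt}{1+g(t)^2(x-t)^2}. \tag{13}
$$

This integral is bounded by an absolute constant. On the side $t=x+y>x$ it equals $\int\varphi(1+\varphi^2)^{-1}d\log y$, where $\varphi(y)=y\,g(x+y)$. Let $y_0$ be the infimum of those $y$ for which $y\,(\log g)'(x+y)<-\frac12$, with $y_0=\infty$ if there are none. Then $d\log\varphi/d\log y\ge\frac12$ for $y<y_0$. By concavity of $\log g$, this derivative is at most $-1$ for $y>4y_0$. Taking $\varphi$ as the integration variable, these two ranges contribute at most $\pi$ and $\pi/2$. The range between them contributes at most $\log2$. The side $t<x$ is treated in the same way.

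Thus $Q(z)=\prod_j[(z-\xi_j)^2+\ell_j^2]$ satisfies $C^{-1}\le Q/|E|^2\le C$ on the real axis. The function $q=Q/(CE^2)$ is bounded and analytic in the upper half-plane. On the axis it equals $U^2Q/(C|E|^2)$, so $|U^2-q|\le1-C^{-2}$ there.

For $f_\pm\in H_\pm$ we have $\int qf_+\overline{f_-}=0$. Hence
$$
\left|\int U^2f_+\overline{f_-}\right|\le(1-C^{-2})\,\|f_+\|\,\|f_-\|.
$$
Consequently $v=\bar Uf_-+Uf_+$ satisfies $\|v\|^2\ge C^{-2}(\|f_-\|^2+\|f_+\|^2)$. By Eq. (7), such $v$ are dense in $\mathcal B_N^\perp$. Equation (10) now follows from
$$
\left|\int h\bar v\right|\le\|P_-Uh\|\,\|f_-\|+\|P_+\bar Uh\|\,\|f_+\|.\qquad\square
$$

We also need to know that $U^2$ has high positive frequency wherever the density is large. Let $[\alpha,\beta]$ lie in the interior of the support. Then
$$
\left|\int_\alpha^\beta U^2e^{i\xi x}dx\right|\le\frac{C}{\min\{\nu(\alpha),\nu(\beta)\}+\xi},\qquad\xi\ge0. \tag{14}
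$$
The phase has derivative $2\pi\nu+\xi$, and $g$ is smallest at an endpoint. Integration by parts gives boundary terms of the stated size, and a remainder bounded by
$$
C\int_\alpha^\beta\frac{|g'|+g|r'|}{(g+\xi)^2}\,dx.
$$
This too has the stated size, because $g$ is unimodal and $\int|r'|\le\Lambda$.

**B.** We now let $N\to\infty$. It is useful to allow a more general flat zone than that of Theorem 1. Let $I$ be $(-\infty,0]$ or $[-1,1]$, and put $J=\mathbb R\setminus I$. For the half-line define
$$
S(x,y)=\frac1{4\pi(xy)^{1/4}(\sqrt x+\sqrt y)}. \tag{15}
$$
For the interval, replace this by $2S(\phi(x),\phi(y))/[(x+1)(y+1)]$, where $\phi(x)=(x-1)/(x+1)$. Let $\sigma_N=1$ to the right of $I$, and $\sigma_N=(-1)^N$ to its left.

**Theorem 2.** *Assume (H). Suppose that $\nu_N\to\infty$ at each interior point of $I$, and that the mass of $\nu_N$ at distance greater than $d$ from $I$ tends to zero for each $d>0$. Suppose also that $e^{-W_N}\to\omega$ in measure on compact subsets of $J$. Then $\sigma_N(x)\sigma_N(y)k_N(x,y)$ converges locally uniformly on $J^2$ to a continuous function $k(x,y)$. Moreover, $\sqrt{\omega(x)}\,k(x,y)\sqrt{\omega(y)}$ is the kernel of the operator*
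$$
L(1+L)^{-1}\ \text{on}\ L^2(J),\qquad L(x,y)=\sqrt{\omega(x)}\,S(x,y)\sqrt{\omega(y)}. \tag{16}
$$

The signs $\sigma_N$ cancel in correlation functions.

*Proof.* On $J$ we have $\sigma_NU\to1$ locally uniformly. On $I$, Eq. (14), Plancherel's theorem and the density of step functions show that for every $f\in L^2(I)$,
$$
U^2f\rightharpoonup0,\qquad\bar U^2f\rightharpoonup0,\qquad\|P_-U^2f\|+\|P_+\bar U^2f\|\to0. \tag{17}
$$

*The limiting space.* Let $\mathcal H$ consist of the pairs $F=(F_+,F_-)\in H_+\oplus H_-$ with $F_+=F_-$ on $J$. Such a pair is one analytic function on $\mathbb C\setminus I$, and
$$
F(z)=\frac1{2\pi i}\int_I\frac{F_+(t)-F_-(t)}{t-z}\,dt. \tag{18}
$$
Define
$$
\langle F,G\rangle_0=\int_I\left(F_+\overline{G_+}+F_-\overline{G_-}\right),\qquad\langle F,G\rangle_\omega=\langle F,G\rangle_0+\int_J\omega F\bar G.
$$
Equation (18) gives $\int_J|F|^2\le\frac12\langle F,F\rangle_0$. Both products therefore make $\mathcal H$ a Hilbert space with bounded point evaluations. Let $k$ be the reproducing kernel for the second product.

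*Compactness.* Let $h_N=p_N/|E|\in\mathcal B_N$ be bounded in $L^2$, with $Uh_N\rightharpoonup F_+$ and $\bar Uh_N\rightharpoonup F_-$. Since $U^2\to1$ on $J$, we have $F\in\mathcal H$. We claim that
$$
\sigma_Nh_N\to F\quad\text{locally uniformly on }J. \tag{19}
$$

Take an interval $\Delta=(\alpha,\beta)$ with compact closure in $J$. Then $\sup_\Delta\nu_N\to0$. Otherwise log-concavity would bound $g_N$ below, along a subsequence, on a whole segment joining $I$ to $\Delta$. This would contradict the assumption on the mass. Hence $E_\Delta(z)=\exp\int_\Delta\log(z-t)\,\nu_N(t)\,dt$ tends to $1$ uniformly on bounded sets, up to the real axis.

The two functions $e^{\pm i\pi n(\beta)}p_NE_\Delta/E$, taken in the upper and lower half-planes, join analytically across $\Delta$. Their common value there is $h_N|E_\Delta|$. The Hardy norms of $p_N/E$ bound the area integral of their squared modulus over the disc with diameter $\Delta$, so they form a normal family in that disc. Off the axis, weak convergence gives $p_N/E\to F$ pointwise. This proves Eq. (19).

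The same bound shows that $|h(x)|\le C'\|h\|$ for $h\in\mathcal B_N$, uniformly for large $N$ and for $x$ in a compact subset of $J$. By Eq. (9), $k_N(x,x)$ is locally bounded on $J$.

*Approximation.* Given $G\in\mathcal H$, put $h_N^0=\bar UG_++\mathbf 1_IUG_-$. Then
$$
Uh_N^0=G_++U^2\mathbf 1_IG_-,\qquad\bar Uh_N^0=G_-+\bar U^2\mathbf 1_IG_++(\bar U^2-1)\mathbf 1_JG.
$$
By Eq. (17) and Lemma 1, there are $h_N\in\mathcal B_N$ with $\|h_N-h_N^0\|\to0$. They satisfy $Uh_N\rightharpoonup G_+$ and $\bar Uh_N\rightharpoonup G_-$. By Eq. (19), $\sigma_Nh_N\to G$ locally uniformly on $J$.

*Convergence of the kernels.* Let $y_N\to y\in J$ and $v_N=\sigma_N(y)k_N(\cdot,y_N)$. This sequence is bounded in $L^2$. Pass to a subsequence along which $Uv_N\rightharpoonup F_+$ and $\bar Uv_N\rightharpoonup F_-$. With $h_N$ as above, the reproducing property gives
$$
\sigma_N(y)h_N(y_N)=\int_{\mathbb R}e^{-W_N}G_+\overline{Uv_N}+\int_Ie^{-W_N}G_-\overline{\bar Uv_N}+o(1).
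$$
The factor $e^{-W_N}$ is bounded by $1$. It tends to $1$ in the interior of $I$ and to $\omega$ on $J$. The limit of the identity is therefore $G(y)=\langle G,F\rangle_\omega$.

Since $G$ is arbitrary, $F=k(\cdot,y)$ for every such subsequence. Equation (19), applied to $v_N$, now gives locally uniform convergence on $J^2$.

*Identification.* We verify that $S$ is the reproducing kernel for $\langle\cdot,\cdot\rangle_0$. For the half-line, $S(\cdot,y)\in\mathcal H$ when $y>0$. Its boundary values on $I$ satisfy
$$
\overline{S_\pm(t,y)}=\pm\frac{\Omega_\pm(t)}{2\pi i},\qquad\Omega(z)=\frac1{2(zy)^{1/4}(\sqrt z-\sqrt y)}.
$$
The function $G=\Omega-1/(z-y)$ belongs to $\mathcal H$. For any $F\in\mathcal H$,
$$
\int_I(F_+G_+-F_-G_-)=\int_{\mathbb R}F_+G_+-\int_{\mathbb R}F_-G_-=0.
$$
Equation (18) then gives $\langle F,S(\cdot,y)\rangle_0=F(y)$. The interval case follows from the unitary map $F\mapsto\sqrt2\,F(\phi(z))/(z+1)$, which preserves $H_\pm$.

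Finally, define $\iota F=\sqrt\omega\,F|_J$, and take its adjoint with respect to $\langle\cdot,\cdot\rangle_0$. Then $L=\iota\iota^*$ and $k(\cdot,y)=(1+\iota^*\iota)^{-1}S(\cdot,y)$. So $\sqrt\omega\,k\sqrt\omega$ is the kernel of $\iota(1+\iota^*\iota)^{-1}\iota^*=L(1+L)^{-1}$. $\square$

**C.** We next prove Theorem 1. Its hypotheses are those of Theorem 2 with $I=(-\infty,0]$ and $\omega=\mathbf 1_{(0,1)}$. The unitary change of variable $x=e^{-t}$ turns $L$ into a Wiener–Hopf operator on $L^2(0,\infty)$. Its kernel and symbol are
$$
\frac1{8\pi\cosh[(t-t')/4]}\qquad\text{and}\qquad\frac1{2\cosh2\pi\xi}. \tag{20}
$$
We factor $1+L$ with the help of the differential equation
$$
\left(x\frac d{dx}\right)^2\Phi=\left(\frac1{16}-\frac\theta{1-x}\right)\Phi. \tag{21}
$$
Since $\theta=\frac1{16}-\frac1{36}$, this is Riemann's equation with exponents $\pm\frac16$ at $0$, exponents $0,1$ at $1$, and exponents $\pm\frac14$ at infinity. Its solution with $\Phi(1)=0$ and $\Phi'(1)=1$ is the function in Eq. (3). Both $\Phi$ and $x\Phi'$ are $O(x^{-1/6})$ at the origin.

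Define
$$
\kappa(x)=\frac{\theta\,\Phi(x)}{x-1},\qquad\gamma(t)=-e^{-t/2}\kappa(e^{-t}),\qquad M(s)=1+\int_0^\infty\gamma(t)e^{-st}dt,
$$
for $\operatorname{Re}s>-\frac13$. Note that $\gamma(0)=-\theta$. Put $u=s+\frac12$ and $Z=\int_0^1\Phi\,x^{u-1}dx$. Multiplying Eq. (21) by $x^{u-1}$ and integrating by parts gives $M(s)=(\frac1{16}-u^2)Z$. The definition of $\kappa$ gives $\theta Z=M(s)-M(s+1)$. Eliminating $Z$, we find
$$
\left(u^2-\tfrac1{16}\right)M(s+1)=\left(u^2-\tfrac1{36}\right)M(s).
$$
Since $M(s+j)\to1$ as $j\to\infty$, this determines $M$:
$$
M(s)=\frac{\Gamma(s+\frac13)\Gamma(s+\frac23)}{\Gamma(s+\frac14)\Gamma(s+\frac34)},\qquad M(i\xi)M(-i\xi)=\left(1+\frac1{2\cosh2\pi\xi}\right)^{-1}. \tag{22}
$$
The second identity follows from the reflection formula.

Let $(Yf)(t)=\int_0^t\gamma(t-t')f(t')\,dt'$. Under the Laplace transform, $1+Y$ is multiplication by $M$. Both $M$ and $1/M$ are bounded and analytic for $\operatorname{Re}s\ge0$. Equations (20) and (22) therefore give $1+L=(1+Y^*)^{-1}(1+Y)^{-1}$. For $K=L(1+L)^{-1}$ this means
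$$
1-K=(1+Y)(1+Y^*). \tag{23}
$$
In the variables $t,t'$, the kernel of $K$ is thus
$$
\widetilde K(t,t')=-\gamma(|t-t'|)-\int_0^{\min(t,t')}\gamma(t-v)\gamma(t'-v)\,dv. \tag{24}
$$

Return to the original variables through $\widetilde K=\sqrt{xy}\,K(x,y)$. For $x<y$, Eq. (24) implies
$$
(x\partial_x+y\partial_y+1)K(x,y)=\kappa(x)\kappa(y),\qquad K(x,1)=\kappa(x). \tag{25}
$$
These conditions determine $K$ by integration along rays. The kernel (3) satisfies the boundary condition. It also satisfies the differential equation, because by Eq. (21)
$$
(x\partial_x+y\partial_y)\left[\Phi(x)\,y\Phi'(y)-x\Phi'(x)\,\Phi(y)\right]=\frac{\theta\,(x-y)\,\Phi(x)\Phi(y)}{(x-1)(y-1)}.
$$
By symmetry and continuity, $k=K_\infty$ on $(0,1)^2$. With Eq. (6), this proves the first assertion of Theorem 1.

The gap probability follows from a computation of Kac–Akhiezer type. Fix $0<x<1$ and put $T=-\log x$. Since $Y$ is lower triangular, the compression of Eq. (23) to $L^2(0,T)$ is
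$$
1-K_T=(1+Y_T)(1+Y_T^*).
$$
The operator $K_T$ is positive with a continuous kernel, hence trace class. The operator $Y_T$ is a Hilbert–Schmidt Volterra operator, so its regularized determinant $\det_2(1+Y_T)$ equals $1$. By Eq. (24), the trace-class operator $Y_T+Y_T^*=-K_T-Y_TY_T^*$ has trace $T\gamma(0)$. The product rule for $\det_2$ [15, Ch. 9] yields
$$
\det(1-K_\infty)_{L^2(x,1)}=|{\det}_2(1+Y_T)|^2\,e^{\operatorname{Tr}(Y_T+Y_T^*)}=e^{-\theta T}=x^\theta. \tag{26}
$$

It remains to pass to the limit. On $[x,3]^2$ the kernels $K_N$ are uniformly bounded, and they converge in measure to $K_\infty\mathbf 1_{(0,1)^2}$. Hadamard's inequality allows termwise passage to the limit in the Fredholm series. So the probability of finding no eigenvalue in $(x,3)$ tends to $x^\theta$.

The support of $\nu_N$ is an interval on which $W_N=0$. By conditions (i) and (ii), it eventually lies in $(-\infty,2]$. Equation (8) and the Cauchy–Schwarz inequality then give $k_N(y,y)\le1/[\pi^2(y-2)]$ for $y\ge3$. The expected number of eigenvalues beyond $3$ is thus $O(\int_3^\infty e^{-W_N}dy/y)$, which tends to zero. This proves Eq. (4) for $0<x<1$, and the endpoints follow by monotonicity. $\square$

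**D.** We now verify the hypotheses for the edges described at the outset.

*Proof of Corollary 1.* In the variable $s=2x-1$, the density and the derivative of the excess potential are
$$
\big[(1+o(1))|s|\big]^{m+1/2}\quad(s<0),\qquad2\pi\big[(1+o(1))s\big]^{m+1/2}\quad(s>0),
$$
locally uniformly. This gives (i) and the first half of (ii). The lower bound on $R_N$ gives $W_N\ge2\pi cs^\eta/\eta$ for $s>0$. Therefore
$$
\int_1^\infty e^{-W_N}\frac{ds}s\le\frac1\eta\int_{2\pi c/\eta}^\infty e^{-v}\frac{dv}v=O\!\left(\frac{\log\eta}\eta\right).\qquad\square
$$

The standard polynomial example is the following. For even $m$, let $c_m=\Gamma(m+2)/[\sqrt\pi\,\Gamma(m+\frac32)]$, so that $c_m\asymp\sqrt m$. Let $V_N'$ be the polynomial part at infinity of $2\pi Nc_m(\varepsilon^2-1)^{m+1/2}$. The difference of these two functions is $O(1/\varepsilon)$. Its jump across $[-1,1]$ identifies it as twice the Stieltjes transform of $\nu_N$, where
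$$
\nu_N=Nc_m(1-\varepsilon^2)^{m+1/2},\qquad W_N'=2\pi Nc_m(\varepsilon^2-1)^{m+1/2}\quad(\varepsilon>1), \tag{27}
$$
and $W_N$ is even. The density is log-concave, and $R_N=Nc_m(1+\varepsilon)^{m+1/2}$. If $m\to\infty$ and $m=o(\log N)$, then $\delta_N\sim\frac12N^{-1/\eta}\to0$, and Corollary 1 applies.

Theorem 2 covers the faster rates $m/\log N\to\tau\in(0,\infty]$ for this family. Put $\varepsilon=ax$ with $a^2=1-N^{-1/m}$. The density becomes
$$
c_m\,a\sqrt{1-a^2x^2}\,\left(\frac{1-a^2x^2}{1-a^2}\right)^m.
$$

For finite $\tau$, this is exponentially large in $m$ for $|x|<1$ and exponentially small for $|x|>1$. Likewise, $W_N$ tends to $0$ or $\infty$ according as $x^2$ is below or above $\lim(2-a^2)/a^2=\coth(1/2\tau)$. The limit is Eq. (16) with $I=[-1,1]$ and $\omega=\mathbf 1\{x^2<\coth(1/2\tau)\}$.

For $\tau=\infty$ we have $ma^2\sim\log N$. The density is $N^{1-x^2+o(1)}$ at fixed $x$, and is everywhere at most $CN\sqrt{\log N}\,e^{-ma^2x^2}$. The support exhausts the real axis, so Theorem 2 applies with $\omega=1$. In the variable $\log\phi(x)$, the operator (16) is a convolution with symbol $1/(1+2\cosh2\pi\xi)$. Fourier inversion gives the elementary kernel
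$$
\frac1{2\sqrt3\,\pi}\,\frac{[\phi(x)/\phi(y)]^{1/6}-[\phi(y)/\phi(x)]^{1/6}}{x-y},\qquad|x|,|y|>1. \tag{28}
$$

*Proof of Corollary 2.* Write $a=a_N$ and $b=b_N$. Both tend to zero, and $\varepsilon-1=-(1-x)a+xb$. For $0<x<1$, the mass to the right of $x$ is at most $N\mu((1-x)a)\to0$. Also $W_N(x)\le Nw(1+xb)\to0$. Monotonicity makes the latter limit locally uniform.

Since $\mu(u)=o(u)$, the log-concave factor of $\rho$ vanishes at $1$ and decreases nearby. So $\rho(1-u)\ge c\,\mu(u)/u$ for small $u$. For $x<0$, the number $u=a+|x|(a+b)$ lies between $(1+|x|)a$ and $(1+|x|)(a+b)$. The rescaled density therefore satisfies
$$
N(a+b)\rho(1-u)\ge\frac{cN\mu((1+|x|)a)}{1+|x|}\to\infty.
$$

The integral in (ii) is at most $\int_b^\infty e^{-Nw(1+u)}du/u$. Fix $\lambda>1$, and choose $d>0$ such that $w(1+2u)\ge2w(1+u)$ for $u\le d$. The range $b<u<\lambda b$ contributes at most $\log\lambda$. A dyadic decomposition bounds the range $\lambda b<u<d$ by
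$$
\log2\sum_{j\ge0}\exp\{-2^jNw(1+\lambda b)\}\to0.
$$
The range $u>d$ contributes $o(1)$ by dominated convergence. Letting $\lambda\downarrow1$ finishes the proof. $\square$

*Proof of Corollary 3.* Here, and only here, we use the fixed-order theorem of Ref. [7], in the following form. Let $V_N=NV$, with $V$ even, real analytic and growing faster than logarithmically. Suppose that $\nu_N=N\psi(\varepsilon)(1-\varepsilon^2)^{2k+1/2}$ with $\psi>0$ on $[-1,1]$, and that $W_N>0$ off $[-1,1]$. Let $\zeta$ be the multiple of $\varepsilon-1$ for which $W_N\sim2\zeta^\eta/\eta$ as $\zeta\downarrow0$, where $\eta=2k+\frac32$. Then, in the variable $\zeta$, the kernel converges to $K^{(k)}$ uniformly on compact sets. (The variable of Ref. [7] differs from this one by the factor $2^{1/\eta}$.)

The theorem applies to the ensembles (27) with $m=2k$ and $\zeta=\pi^{1/\eta}(\varepsilon-1)/\delta_N$. Fix $s\in[-1,1]$. Since $K^{(k)}$ is trace class on $(s,\infty)$ [8], we can choose $T_k\ge2$ so that its Fredholm determinant on $(s,T_k)$ is within $1/k$ of $\mathcal F_k(s)$. Then choose increasing sizes $N_k\ge e^{k^2}$ so large that two conditions hold. First, $K_{N_k}$ and $K^{(k)}$ differ by less than $1/k$ on $[-1,T_k]^2$. Second, their determinants on $(s,T_k)$ differ by less than $1/k$.

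Along this sequence $m\to\infty$ and $m=o(\log N)$, so Corollary 1 applies. The factor $\pi^{1/\eta}$ tends to $1$, which gives the first limit in Eq. (5). The probability of no eigenvalue in $(s,T_k)$ differs from $\operatorname{Prob}(\zeta_{\max}\le s)$ by at most $\operatorname{Prob}(\zeta_{\max}>2)$, which tends to zero. Equation (4) gives the second limit. $\square$

In summary, the hierarchy of multicritical soft edges has a limiting member, and it is simpler than any of the finite members. At infinite order a flat zone opens between the dense part of the spectrum and the confining wall. The eigenvalues in this zone follow the hypergeometric kernel (3), and the largest of them follows the power law (4). The same law holds for growing polynomial potentials, for fixed non-analytic ones, and in the large-order limit of the Painlevé kernels. Our results are restricted to unitary symmetry and to one-interval densities obeying (H). They give no rate of convergence, and they do not describe the finer scale at $x=0$ on which the flat zone joins the bulk.

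**References**

[1] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); P. Di Francesco, P. Ginsparg and J. Zinn-Justin, Phys. Rep. **254**, 1 (1995).

[2] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Comm. Pure Appl. Math. **52**, 1335 (1999).

[3] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994); P. Deift and D. Gioev, Comm. Pure Appl. Math. **60**, 867 (2007).

[4] M. J. Bowick and E. Brézin, Phys. Lett. B **268**, 21 (1991).

[5] E. Kanzieper and V. Freilikher, Phys. Rev. Lett. **78**, 3806 (1997); chao-dyn/9701006.

[6] T. Claeys and M. Vanlessen, Commun. Math. Phys. **273**, 499 (2007); math-ph/0607043.

[7] D. Dai, J.-H. Du and C. Lu, *Asymptotics of Hankel determinants for potentials with singular edge points*, arXiv:2609.26412.

[8] T. Claeys, A. Its and I. Krasovsky, Comm. Pure Appl. Math. **63**, 362 (2010); arXiv:0901.2473.

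[9] T. Claeys and S. Olver, arXiv:1111.3527; D. Dai, W.-G. Long, S.-X. Xu, L.-M. Yao and L. Zhang, arXiv:2501.12679.

[10] R. Butez, D. García-Zelada, A. Nishry and A. Wennman, *Universality of outliers in weakly confined Coulomb-type systems*, arXiv:2104.03959.

[11] H. Widom, Adv. Math. **3**, 127 (1969).

[12] N. Makarov and A. Poltoratski, *Meromorphic inner functions, Toeplitz kernels and the uncertainty principle*, in *Perspectives in Analysis* (Springer, 2005).

[13] H. Helson and G. Szegő, Ann. Mat. Pura Appl. **51**, 107 (1960).

[14] V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Mathematics 1569 (Springer, 1994).

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005).
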